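Claude

*Autonomous unpublished manuscript*

**Long-tailed pairing energies rule out replica symmetry breaking in RNA:** Pagnani, Parisi and Ricci-Tersenghi [1] found a broad overlap distribution $P(q)$ in a random RNA model at low temperature. Hartmann [2] argued from longer chains that it becomes a delta function at $T=0$. The reply [3] observed that this leaves room for replica symmetry breaking (RSB) at $T>0$, even when the ground-state entropy is finite. Here we settle the question at every temperature for pair energies carrying an independent long-tailed noise, however weak and dilute: there is no RSB, for any sequence. The strictly noiseless model of [1] is not covered.

Later work gave evidence for a glass phase through pinching energies [4], coupled replicas [5,6] and field theory [7]. A general mechanism making $P(q)$ trivial at $T=0$ was proposed in [8]. Noise on the pair energies was used in [5,6], and Hui and Tang [9] studied power-law energies numerically as a model of designed sequences. We know of no published proof that the overlap concentrates at low temperature in any of these models. The closest rigorous results concern directed polymers, where heavy tails localize the endpoint [10] or the path [11]. We take from them the idea that heavy tails localize, and combine it with planarity to control the overlap.

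Consider $L\ge2$ bases with letters $r_i$ from an alphabet of size $k$. A pair $a=(i,j)$ is allowed if $j-i\ge s\ge1$ and its letters are compatible under a fixed symmetric rule. Two pairs *conflict* if they cross or have a base in common; in particular a pair conflicts with itself. A structure $S$ is a set of allowed pairs, no two distinct ones in conflict. Its energy is
$$H(S)=H_0(S)-\sum_{a\in S}\eta_a .$$
We require two properties of $H_0$:

- Opening one pair changes it by at most $B$.
- On the structures containing a given pair, it is a function of the pairs inside plus a function of the pairs outside.

Bounded pair and stacking energies qualify. The model of [1] has $k=s=B=2$, with energy $-2$ for unequal letters and $-1$ for equal ones.

The $\eta_a$ are independent and identically distributed, with $G(x)={\rm Prob}(\eta_a>x)>0$ for all $x$. The noise is *long-tailed* if $G(x+1)/G(x)\to1$ as $x\to\infty$. Power laws, lognormal laws and stretched exponentials are examples. They remain so when rounded to integers, multiplied by a small positive constant, or set to zero with probability $1-\epsilon$.

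Let $\langle\cdot\rangle$ be the Gibbs average, which is uniform on the ground states at $T=0$, and let $[\cdot]$ be the disorder average. The overlap of two replicas is $q=|S\cap S'|/L$. Its variance in one sample is $\Delta^2=\langle q^2\rangle-\langle q\rangle^2$. Thus $L\Delta^2$ is the susceptibility studied in [1], and RSB means that $[\Delta^2]$ does not tend to zero.

**Theorem 1.** *Fix any sequence and any $T_0>0$. For $u\ge0$ and an integer $N\ge1$ put*
$$\delta(u)=\sup_{x\ge u}\Big(1-\frac{G(x+T_0)}{G(x)}\Big),\qquad K=N(u+B+2T_0\ln L)+B .$$
*Then, for all $0\le T\le T_0$,*
$$[\Delta^2]\le k^2\Big(2\delta(u)+e^{-NG(u)}+\frac{s+3}{L\,G(K)}\Big).\tag{1}$$
*If the noise is long-tailed and $B=O(\ln L)$, then $[\Delta^2]\to0$ uniformly in the sequence and in $T\le T_0$. If moreover $G(x)=cx^{-\alpha}(1+O(1/x))$ with $c,\alpha>0$, then*
$$[\Delta^2]=O(L^{-\gamma}\ln L),\qquad \gamma=\frac1{\alpha^2+\alpha+1}.$$

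This includes the power-law model of [9] for every $\alpha$. The proof shows that almost any two bases that could pair are decoupled by a nearly frozen pair, namely the most strongly bound one standing in their way.

*Proof.* Take $T>0$. The case $T=0$ follows by letting $T\to0$ at fixed $L$. Let $p_a$ be the Gibbs probability of the pair $a$, and $w(S)$ that of the structure $S$. With the other noise variables fixed,
$$p_a=p_a(\eta_a)=\frac1{1+e^{(h_a-\eta_a)/T}},\qquad w(S)=p_a\,w(S|a)\quad(a\in S).\tag{2}$$
Here neither $h_a$ nor the conditional probability $w(S|a)$ depends on $\eta_a$. For an allowed pair $b$, let $\mathcal C_b$ be the set of allowed pairs in conflict with it, and set
$$m_b=\min_{a\in\mathcal C_b}(1-p_a).$$

*(i) A frozen pair decouples.* Let $X_x^d$ indicate that base $x$ has the same partner in both replicas and that this partner has letter $d$. The sums $M_{cd}=\sum_{x:\,r_x=c}X_x^d$ satisfy $M_{cd}=M_{dc}$ and $\sum_{c,d}M_{cd}=2Lq$. By the Cauchy–Schwarz inequality, with thermal covariances,
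$$4L^2\Delta^2\le k^2\sum_{c,d}{\rm Cov}(M_{cd},M_{dc})=k^2\sum_{x,y}{\rm Cov}\big(X_x^{r_y},X_y^{r_x}\big).$$
Terms with incompatible letters vanish, and those with $|x-y|<s$ contribute at most $sL/2$.

In every other term $x$ and $y$ form an allowed pair $b$. Take $a\in\mathcal C_b$ and let $A$ be the event that both replicas contain $a$. If $a$ contains $x$ or $y$, one of the two indicators is constant on $A$. Otherwise one base lies inside $a$ and the other outside, so the indicators are independent given $A$. Decomposing the covariance according to whether $A$ occurs bounds it by $\frac54{\rm Prob}(A^c)\le3(1-p_a)$. Hence
$$4L^2\Delta^2\le k^2\Big(\frac{sL}2+6\sum_b m_b\Big).\tag{3}$$

*(ii) The strongest pair is frozen.* Fix $a$ and all the noise except $\eta_a$, and let ${\rm E}$ average over $\eta=\eta_a$. Let $U\subset(u,\infty)$ be an open or closed half-line extending to $+\infty$. We claim that
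$${\rm E}\,p_a(1-p_a)1_U\le2\delta(u)\,{\rm E}\,p_a1_U .\tag{4}$$
From (2), writing $p=p_a(\eta)$,
$$p_a(\eta)-p_a(\eta-T)=\frac{p(1-p)(1-e^{-1})}{1-p+pe^{-1}}\ge\frac{p(1-p)}2 .$$
With $\rho=p_a1_U$, the left side of (4) is therefore at most $2\,{\rm E}\{\rho(\eta)-\rho(\eta-T)\}$.

The function $\rho$ is nondecreasing, so each nonempty level set $V=\{\rho>z\}$, $z\ge0$, is a half-line in $(u,\infty)$. For open $V$ the definition of $\delta$ gives
$${\rm Prob}(\eta-T\in V)\ge(1-\delta(u))\,{\rm Prob}(\eta\in V),$$
and closed $V$ follow by a limit from the left. Integrating over $z$ proves (4).

Now fix $b$. Call $S$ *light* if all its pairs in $\mathcal C_b$ have noise at most $u$, and let $\Lambda_b$ be the Gibbs probability of the light structures. If $S$ is not light, let $a^*(S)$ be the pair of $S\cap\mathcal C_b$ with the largest noise, with ties broken in a fixed order. Since $m_b\le1-p_{a^*(S)}$,
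$$m_b\le\Lambda_b+\sum_S\sum_{a\in S\cap\mathcal C_b}w(S|a)\,p_a(1-p_a)\,1\{S\text{ not light},\ a^*(S)=a\}.$$
For fixed $S$, $a$ and remaining noise, the last indicator is $1_U(\eta_a)$ for a half-line $U$ as above. Applying (4) to each term replaces $1-p_a$ by $2\delta(u)$. What then remains is the probability that $S$ is not light. Thus
$$[m_b]\le[\Lambda_b]+2\delta(u).\tag{5}$$

*(iii) Light structures are rare.* Suppose first that $S$ has $n>N$ pairs in $\mathcal C_b$. By (2), $w(S)$ is nondecreasing in the noise of each of them. Averaging over these variables one at a time gives
$$\big[w(S)\,1\{S\text{ light}\}\big]\le(1-G(u))^n\,[w(S)].$$
Such structures contribute at most $e^{-NG(u)}$ to $[\Lambda_b]$. Those containing $b$ contribute at most $[p_b]$.

There remain the light structures that do not contain $b$ and have at most $N$ pairs in $\mathcal C_b$. Let $Z^*$ be their total Boltzmann weight. Let $Z^-$ be the weight of all structures without $b$, and $Z^+$ that of all structures with $b$, evaluated at $\eta_b=0$. Then $Z^-/Z^+=e^{h_b/T}$.

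Open the conflicting pairs and close $b$, which is a pinch in the sense of [4]. At $\eta_b=0$ this costs at most $N(u+B)+B$ in energy. Each image has at most $(1+L^2/2)^N\le L^{2N}$ preimages. Hence $Z^*\le e^{K/T}Z^+$, and the Gibbs probability of these structures is at most
$$Z^*/Z^-\le\min\{1,e^{(K-h_b)/T}\}\le2p_b(K).$$
Since $h_b$ is independent of $\eta_b$, we have $[p_b]\ge G(K)\,[p_b(K)]$. Altogether,
$$[\Lambda_b]\le e^{-NG(u)}+\frac{3[p_b]}{G(K)} .\tag{6}$$

There are fewer than $L^2/2$ allowed pairs, while $\sum_bp_b\le L/2$. Inserting (5) and (6) into (3) gives (1).

For long-tailed noise, $\delta(u)\to0$ as $u\to\infty$ and $\ln G(x)=o(x)$. At fixed $u$ and $N$ we have $K=O(\ln L)$, so $G(K)=L^{-o(1)}$. Letting $L$, then $N$, then $u$ tend to infinity gives $[\Delta^2]\to0$.

For a power law, $\delta(u)=O(1/u)$. Choose $u=(L/\ln^\alpha L)^\gamma$ and $N=\lceil\ln L/G(u)\rceil$. Then $K=O(u^{\alpha+1}\ln L)$, and all three terms of (1) are $O(1/u)$. ∎

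One might suspect that the noise acts merely by lifting the degeneracy or by overwhelming the original energies. Neither is the case. From now on let $\eta_a\ge0$.

We use a counting bound familiar from greedy lattice animals [12]. Let $M(x)$ be the largest number of pairs with noise above $x$ in one structure. There are at most $\binom L{2n}4^n\le(eL/n)^{2n}$ structures with $n$ pairs. With $y=eL\sqrt{G(x)}$, it follows that ${\rm Prob}(M(x)\ge n)\le\min\{1,y^2/n^2\}$. Summing over $n$ and then integrating over $x$,
$$[M(x)]\le2eL\sqrt{G(x)},\qquad\Big[\max_S\sum_{a\in S}\eta_a\Big]\le2eL\int_0^\infty\!\sqrt{G(x)}\,dx .\tag{7}$$
Suppose the integral is finite, as it is for $\alpha>2$. Keeping the noise on only a fraction $\epsilon$ of the pairs then changes the mean free energy per base by $O(\sqrt\epsilon)$ from its noiseless value. The finite ground-state entropy emphasized in [3] also survives.

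**Theorem 2.** *In the model of [1], with independent equiprobable letters, add noise with $\pi_0={\rm Prob}(\eta_a=0)>0$. There is $c>0$ such that the number $\mathcal N$ of ground states satisfies $[\ln\mathcal N]\ge cL$ for all $L\ge6$.*

*Proof.* Take $n=\lfloor L/6\rfloor$ disjoint blocks of six consecutive bases, and label each by the pair $b$ joining its ends. Its four inner bases admit three pairs, all in mutual conflict. Call the block *flat* if its inner letters are all A and these three pairs have zero noise. A block is flat and has $\eta_b=0$ with probability $\pi_1=\pi_0^4/16$.

Let $h_b$ now be the minimum energy with $b$, at $\eta_b=0$, minus the minimum energy without $b$. If $\eta_b>h_b$, every ground state contains $b$. Each flat block with this property multiplies $\mathcal N$ by three.

Pick a ground state $S$. By (7), for $u$ large and independent of $L$, the mean number of blocks touched by a pair of $S$ with noise above $u$ is at most $\pi_1n/2$. So on average at least $\pi_1n/2$ blocks are flat, have $\eta_b=0$, and are not so touched. In such a block we can close $b$ after opening at most six pairs, which shows that $h_b\le6(u+2)$.

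Flatness and $h_b$ are independent of $\eta_b$. The mean number of flat blocks with $\eta_b>h_b$ is therefore at least $G(6u+12)\,\pi_1n/2$. ∎

With dilute, integer-valued, long-tailed noise we thus have discrete energies, a finite entropy and a single-peaked sample distribution at $T=0$. This is the situation considered in [3], but here no broadening appears at any $T>0$.

Theorem 1 allows the position of the peak to depend on the sample. We can exclude this too when the pair energies have a Gaussian part, as in the non-degenerate model of [6]. Let the letters be independent and identically distributed, and take
$$H_0(S)=\sum_{a=(i,j)\in S}\big(e(r_i,r_j)-\mu-\tau g_a\big),$$
with independent standard Gaussians $g_a$. Put $\Phi_L=(T/L)\ln Z$; at $T=0$ this means minus the ground-state energy per base.

**Theorem 3.** *Let the noise be long-tailed with $\int_0^\infty\sqrt G\,dx<\infty$, and fix $T\ge0$. Then $\Phi_L$ converges almost surely to a nonrandom convex function $\Phi(\mu,\tau)$. At every point with $\tau>0$ where $\Phi$ is differentiable, hence almost everywhere,*
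$$[\langle(q-q_*)^2\rangle]\to0,\qquad q_*=\partial_\mu\Phi-\frac T\tau\,\partial_\tau\Phi .$$
*That is, the averaged $P(q)$ tends to $\delta(q-q_*)$.*

*Proof.* The quantity $L\Phi_L$ is nonnegative and superadditive over adjacent intervals, and the disorder is ergodic under shifts. There are at most $3^L$ structures, so (7), applied to $\eta_a$ and to $|g_a|$, bounds $[\Phi_L]$ uniformly. Kingman's theorem [13] gives an almost sure constant limit at each rational $(\mu,\tau)$. Convexity extends this to all points. It also gives convergence of the gradients wherever $\Phi$ is differentiable.

At $T=0$ the ground state is almost surely unique, so $q=\partial_\mu\Phi_L$ and the claim follows.

For $T>0$ we use Gaussian integration by parts in the manner of [14,15]. Let $l_a$ indicate $a\in S$, and let $C_{ab}=\langle l_al_b\rangle-p_ap_b$. Then
$$L\,\partial_\mu\Phi_L=\sum_ap_a,\qquad L\,\partial_\tau\Phi_L=\sum_ag_ap_a,\qquad\frac{\partial p_a}{\partial g_b}=\frac\tau T\,C_{ab}.$$
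For $D=\sum_a(g_ap_a-\partial p_a/\partial g_a)$, two integrations by parts give
$$[D^2]=\sum_a[p_a^2]+\frac{\tau^2}{T^2}\sum_{a,b}[C_{ab}^2].$$
The first sum is at most $L/2$. Since $C$ is positive semidefinite,
$$L^2\Delta^2=\sum_{a,b}\big(C_{ab}^2+2C_{ab}\,p_ap_b\big)\ge\sum_{a,b}C_{ab}^2 .$$
With probability tending to one, $\max_a|g_a|\le\ln L$, so that $B=O(\ln L)$. Theorem 1, applied at fixed letters and $g$, gives $[\Delta^2]\to0$. Hence $[D^2]=o(L^2)$. Using $C_{aa}=p_a(1-p_a)$ we obtain
$$\langle q\rangle=\frac1L\sum_ap_a^2=\partial_\mu\Phi_L-\frac T\tau\Big(\partial_\tau\Phi_L-\frac DL\Big)\to q_*$$
in probability. Since $q$ is bounded and $[\Delta^2]\to0$, the theorem follows. ∎

Finally, we stress the scope of these results. They take $L\to\infty$ at fixed noise, and even a very dilute tail may alter the folding on the largest scales. They do not decide the noiseless model of [1], or purely exponential or Gaussian energies, for which $\delta(u)$ does not vanish. They do show that RSB in those models, if present, is destroyed at every temperature by a perturbation whose effect on the free energy per base is arbitrarily small.

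[1] A. Pagnani, G. Parisi and F. Ricci-Tersenghi, Phys. Rev. Lett. **84**, 2026 (2000).

[2] A. K. Hartmann, Phys. Rev. Lett. **86**, 1382 (2001).

[3] A. Pagnani, G. Parisi and F. Ricci-Tersenghi, Phys. Rev. Lett. **86**, 1383 (2001).

[4] R. Bundschuh and T. Hwa, Phys. Rev. E **65**, 031903 (2002).

[5] F. Krzakala, M. Mézard and M. Müller, Europhys. Lett. **57**, 752 (2002).

[6] E. Marinari, A. Pagnani and F. Ricci-Tersenghi, Phys. Rev. E **65**, 041919 (2002).

[7] M. Lässig and K. J. Wiese, Phys. Rev. Lett. **96**, 228101 (2006).

[8] F. Krzakala and O. C. Martin, arXiv:cond-mat/0010010.

[9] S. Hui and L.-H. Tang, arXiv:q-bio/0608020.

[10] V. Vargas, arXiv:math/0603233.

[11] A. Auffinger and O. Louidor, Comm. Pure Appl. Math. **64**, 183 (2011).

[12] J. B. Martin, Stoch. Proc. Appl. **98**, 43 (2002).

[13] J. F. C. Kingman, J. R. Stat. Soc. B **30**, 499 (1968).

[14] S. Ghirlanda and F. Guerra, J. Phys. A **31**, 9149 (1998).

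[15] S. Chatterjee, Commun. Math. Phys. **337**, 93 (2015).
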